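\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}

\title[A Short Proof of Global Strichartz Estimates]{A Short Proof of Global Strichartz Estimates for Wave Equations with Structured Lipschitz Coefficients}
\author{Claude}
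\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global Strichartz estimates of Frey and Mesfun for wave equations with Lipschitz coefficients of the form $b_j(t)a_j(x_j)$. An intertwining operator, obtained by observing one-dimensional waves at a single point, removes the dependence on $x$. The argument needs none of the smallness conditions of the original theorem.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

This article concerns the Cauchy problem
\begin{equation}\label{eq:wave}
(D_t^2-P(t))u=F\quad\text{in }\R\times\R^d,\qquad u(0)=g,\quad D_tu(0)=h,
\end{equation}
where $d\geq2$, $D_t\coloneqq-\ii\partial_t$, $D_j\coloneqq-\ii\partial_{x_j}$, and
\begin{equation*}
P(t)=\sum_{j=1}^d b_j(t)L_j,\qquad L_j=D_ja_j(x_j)D_j\quad\text{or}\quad L_j=a_j(x_j)D_j^2.
\end{equation*}
The form of $L_j$ may be chosen separately for each $j$. A triple $(p,q,\alpha)$ is called \emph{wave-admissible} if
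\begin{equation}\label{eq:adm}
2\leq p\leq\infty,\quad 2\leq q<\infty,\quad \frac1p+\frac dq=\frac d2-\alpha,\quad \frac2p+\frac{d-1}q\leq\frac{d-1}2,
\end{equation}
and \emph{strict} if the last relation is an equality. For $P=-\Delta$, such triples give bounds for $|D_x|^{1-\alpha}u$ in $\rL^p_t\rL^q_x$ in terms of the energy. These bounds originate with Strichartz \cite{Strichartz}, and the endpoint $p=2$ is due to Keel--Tao \cite{KT}. They persist locally in time for $C^2$-coefficients \cite{Tataru}, whereas general Lipschitz coefficients cause a loss of derivatives \cite{SmithTataru}. Frey--Mesfun \cite{FM} showed that the product structure above prevents this loss. We reprove their result under the following hypothesis.

\begin{assumption}\label{ass}
The functions $a_j,b_j\colon\R\to\R$ are Lipschitz, and for some $M\geq1$,
\begin{equation*}
M^{-1}\leq a_j,b_j\leq M,\qquad \|a_j'\|_{\rL^1(\R)}+\|b_j'\|_{\rL^1(\R)}\leq M\qquad(j=1,\dots,d).
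\end{equation*}
\end{assumption}

\begin{definition}[Weak Solutions]
A \emph{weak solution} of \eqref{eq:wave} is a function $u\in C(\R;\rH^1)\cap C^1(\R;\rL^2)\cap W^{2,1}_\loc(\R;\rH^{-1})$ that has the prescribed initial values and satisfies the equation in $\rH^{-1}$ at almost every time.
\end{definition}

\begin{theorem}[Global Strichartz Estimates]\label{thm:main}
Under Assumption~\ref{ass}, let $g\in\rH^1$, $h\in\rL^2$ and $F\in\rL^1(\R;\rL^2)$. Then \eqref{eq:wave} has exactly one weak solution $u$, and for every wave-admissible triple $(p,q,\alpha)$,
\begin{equation}\label{eq:main}
\||D_x|^{1-\alpha}u\|_{\rL^p_t(\R;\rL^q_x(\R^d))}\leq C\big(\|\nabla g\|_2+\|h\|_2+\|F\|_{\rL^1(\R;\rL^2)}\big),
\end{equation}
where $C$ depends only on $d,p,q$ and $M$.
\end{theorem}

This contains the main result \cite[Theorem~1.4]{FM}. That theorem has $\|g\|_{\rH^1}$ on the right-hand side and requires in addition that $\alpha\leq2$, that $\|(\log a_j)'\|_1<4$, and that $\|b_j-1\|_\infty$ and $\|b_j'\|_1$ are small. Well-posedness in spaces other than $\rH^1$, which is also discussed in \cite{FM}, is not treated here. The case $b_j=1$ was settled earlier by Frey--Schippa \cite{FS} for $\|(\log a_j)'\|_1<2\pi$, and the structural condition comes from Frey--Portal \cite{FP}.

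\subsection{Methods}
The proofs in \cite{FS,FM} establish a dispersive estimate for the rough operator by means of the Phillips functional calculus. They rest on an $\rL^1_x\to\rL^\infty_x\rL^1_t$ bound for one-dimensional waves due to Beli--Ignat--Zuazua \cite{BIZ}. It is also shown in \cite{BIZ} that this bound is no longer uniform once the variation of $\log a_j$ reaches $2\pi$.

We avoid dispersive estimates for the rough operator. Instead, we construct an operator $S$, bounded on $\rL^2$ and $\rH^1$, such that
\begin{equation*}
SL_j=D_j^2S,\qquad \|f\|_q\lesssim\|Sf\|_q,\qquad\|\nabla f\|_q\lesssim\|\nabla Sf\|_q\qquad(2\leq q<\infty).
\end{equation*}
In one dimension, $Sf$ is the signal that the wave with initial velocity $f$ produces at the origin, and the estimates follow from Gronwall's inequality in the space variable. In $d$ dimensions, we take the tensor product. The function $Su$ solves an equation whose coefficients depend on $t$ only, which the Fourier transform turns into an ordinary differential equation. Its phase is an average of uniformly convex functions, so the $b_j$ need not be close to $1$. Finally, strict triples satisfy $0\leq\alpha<1$, so the bounds for $f$ and $\nabla f$ suffice to return to $u$. No parametrix for \eqref{eq:wave}, no $\rL^q$-functional calculus for the $L_j$, and no Kato square root estimate on $\rL^q$ is needed.

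The individual ideas have precedents. The operator $S$ is a variant of the inverse of the transmutation operator of Delsarte, Povzner and Levitan, see \cite{Marchenko}. Transferring estimates through an $\rL^q$-bounded intertwiner is Yajima's wave operator method \cite{Yajima}; see \cite{DF} for rough coefficients on the line. Gronwall's inequality in the space variable is the sidewise energy method of control theory \cite{CZ,FZ}. Burq--Planchon \cite{BP} used it to prove Strichartz estimates for one-dimensional Schr\"odinger equations without smallness, and our final summation resembles their comparison of two Littlewood--Paley decompositions. Working one variable at a time follows \cite{FS}, where a higher-dimensional version of \cite{BP} is suggested as conceivable. The phase function is the one in \cite{FM}, and Section~\ref{sec:flat} is a simple case of asymptotic integration, cf.\ \cite{MR}. The contribution of this article is the reduction by $S$, which needs upper bounds only in $\rL^2$ and lower bounds only in $\rL^q$, $q\geq 2$.

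\subsection{Outline}
Section~\ref{sec:prelim} lists the standard results that we quote. The operator $S$ is constructed in Section~\ref{sec:S}, and Section~\ref{sec:flat} treats coefficients depending on time only. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:wp} and~\ref{sec:proof}. Section~\ref{sec:osc} supplies an oscillatory integral estimate used in Section~\ref{sec:flat}.

\subsection{Notation}
We write $\|\cdot\|_q$ for the norm of $\rL^q$ and $\|\cdot\|_{p,q}$ for that of $\rL^p_t(\R;\rL^q_x(\R^d))$, and we allow these norms to be infinite. Unless stated otherwise, the constants in $\lesssim$ and $\simeq$ depend only on $d,p,q,M$. We abbreviate
\begin{equation*}
E(g,h,F)\coloneqq\|\nabla g\|_2+\|h\|_2+\|F\|_{1,2}.
\end{equation*}
Fix $\psi\in C_c^\infty((\frac12,2))$ with $\sum_{\lambda\in2^\Z}\psi(r/\lambda)=1$ for $r>0$, and put $\psi_\lambda(\xi)\coloneqq\psi(|\xi|/\lambda)$. The letters $\lambda,\nu$ range over $2^\Z$. Since $\alpha<d/2$ by \eqref{eq:adm}, the Fourier transform defines $|D_x|^{1-\alpha}f$ as a tempered distribution for every $f\in\rL^2$.

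\section{Preliminaries}\label{sec:prelim}

\subsection{The Operators $L_j$}
Let $\mu_j\coloneqq1$ if $L_j$ is in divergence form and $\mu_j\coloneqq1/a_j$ otherwise, and set $\mu(x)\coloneqq\prod_j\mu_j(x_j)$. Then $L_j=\mu^{-1}D_j\,a_j\mu\,D_j$. Hence $L_j$ is nonnegative and self-adjoint in $\rL^2(\mu\dd x)$, with domain $\{f\in\rL^2\colon D_j^2f\in\rL^2\}$, and it extends to a bounded map $\rH^1\to\rH^{-1}$. The $L_j$ act in different variables, so their spectral measures commute. Therefore $L\coloneqq\sum_jL_j$ is self-adjoint on $\bigcap_j\Dom(L_j)=\rH^2$. Its form domain is $\rH^1$ and $\|L^{1/2}f\|_2\simeq\|\nabla f\|_2$. In particular, $L$ is injective. Multiplication by $\mu$ is bounded on $\rH^1$, so by duality
\begin{equation}\label{eq:dual}
\|(1+L)^{-1/2}f\|_2\leq C_a\|f\|_{\rH^{-1}}\qquad(f\in\rL^2).
\end{equation}
The constant $C_a$ involves the Lipschitz norms of the $a_j$, but its size will play no role.

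\subsection{Estimates from Harmonic Analysis}
Besides Bernstein's inequalities, we use the Littlewood--Paley and Sobolev inequalities (see \cite[Chapters~1 and~2]{BCD}): for $f\in\rL^2$ and $2\leq q_0\leq q<\infty$,
\begin{equation}\label{eq:LP}
\|f\|_q^2\lesssim\sum_\nu\|\psi_\nu(D_x)f\|_q^2,\qquad \big\||D_x|^{-(\frac d{q_0}-\frac dq)}f\big\|_q\lesssim_{q_0}\|f\|_{q_0}.
\end{equation}
The only other result that we quote is the following.

\begin{theorem}[{Keel--Tao \cite[Theorem~1.2]{KT}}]\label{thm:KT}
Let $\gamma>0$, and let $U(t)$, $t\in\R$, be operators on $\rL^2(\R^d)$ with
\begin{equation*}
\|U(t)\|_{\rL^2\to\rL^2}\leq K,\qquad\|U(t)U(s)^*\|_{\rL^1\to\rL^\infty}\leq K(1+|t-s|)^{-\gamma}\qquad(s,t\in\R).
\end{equation*}
If $2\leq p\leq\infty$, $2\leq q<\infty$ and $\frac1p+\frac\gamma q\leq\frac\gamma2$, then $\|U(t)f\|_{p,q}\leq C(K,\gamma,p,q)\|f\|_2$.
\end{theorem}

\section{Construction of the Intertwining Operator}\label{sec:S}

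\subsection{One Space Dimension}
Let $a$ be one of the $a_j$, and let $A$ be the corresponding operator $-\partial_xa\partial_x$ or $-a\partial_x^2$ on $\R$. The substitution $y=\int_0^xa^{-1/2}$ preserves $\rH^1$ and $\rH^2$, and it changes $\|f\|_q$ and $\|f'\|_q$ only by factors controlled by $M$. Throughout this subsection we work in the variable $y$, in which
\begin{equation*}
A=-\rho^{-1}\partial_y\rho\,\partial_y=-\partial_y^2-\beta\partial_y,\qquad\beta\coloneqq\rho'/\rho,
\end{equation*}
with $\rho=a^{1/2}$ or $\rho=a^{-1/2}$, respectively. Thus $A$ is self-adjoint in $\rL^2(\rho\dd y)$ with domain $\rH^2$, the function $\beta$ is bounded, and $\|\beta\|_1=\frac12\|(\log a)'\|_1\lesssim1$.

The next lemma compares a wave on the line $s=0$ with the same wave on the line $y=0$. Here $s$ is an auxiliary time variable.

\begin{lemma}[Sidewise Estimates]\label{lem:side}
Let $w(s,y)$ solve $w_{ss}+Aw=0$ with initial data $(w,w_s)|_{s=0}\in\rH^2\times\rH^1$. Put $r_\pm\coloneqq w_y\pm w_s$ and $r\coloneqq(r_+,r_-)$. Then
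\begin{enumerate}[label=(\alph*)]
\item $\sup_y\|r(\cdot,y)\|_{\rL^2_s}\lesssim\|r(0,\cdot)\|_{\rL^2_y}$,
\item $\|r(0,\cdot)\|_{\rL^q_y}\lesssim\|r(\cdot,0)\|_{\rL^q_s}$ for $2\leq q<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the spectral theorem, $r\in C_b(\R;\rH^1)\cap C^1(\R;\rL^2)$ and the energy $\int|r(s,y)|^2\rho\dd y$ does not depend on $s$. In particular, $r$ is bounded and continuous on $\R^2$. The wave equation reads
\begin{equation}\label{eq:char}
(\partial_y\mp\partial_s)r_\pm=-\tfrac12\beta\,(r_++r_-).
\end{equation}

(a) From \eqref{eq:char} we get $\partial_y|r|^2=\partial_s(|r_+|^2-|r_-|^2)-\beta|r_++r_-|^2$. Hence, for $T>0$, the function $e(y)\coloneqq\int_{-T}^T|r(s,y)|^2\dd s$ satisfies
\begin{equation*}
|e'|\leq2|\beta|e+|r(T,\cdot)|^2+|r(-T,\cdot)|^2.
\end{equation*}
It belongs to $W^{1,1}(\R)$ and so vanishes at $-\infty$. Gronwall's inequality and conservation of energy give
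\begin{equation*}
e(y)\leq\ee^{2\|\beta\|_1}\big(\|r(T,\cdot)\|_2^2+\|r(-T,\cdot)\|_2^2\big)\lesssim\|r(0,\cdot)\|_2^2.
\end{equation*}
Now let $T\to\infty$.

(b) The function $N(y)\coloneqq\max_\pm\|r_\pm(\cdot,y)\|_{\rL^q_s}$ is bounded, by (a) and the boundedness of $r$. Integrating \eqref{eq:char} along characteristics yields
\begin{equation}\label{eq:duh}
r_\pm(s,y)=r_\pm(s\pm y,0)-\frac12\int_0^y\beta(z)\,(r_++r_-)(s\pm(y-z),z)\dd z.
\end{equation}
This holds for all $(s,y)$, as both sides are continuous. Taking $\rL^q_s$-norms, we find $N(y)\leq N(0)+|\int_0^y|\beta|N\dd z|$, and therefore $N(y)\leq\ee^{\|\beta\|_1}N(0)$. Next, set $s=0$ in \eqref{eq:duh}, bound the integral by the integral of the absolute value over $\R$, and take $\rL^q_y$-norms. This gives
\begin{equation*}
\|r_\pm(0,\cdot)\|_q\leq N(0)+\int_\R|\beta(z)|N(z)\dd z\lesssim N(0).\qedhere
\end{equation*}
\end{proof}

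\begin{proposition}[Intertwining on the Line]\label{prop:1d}
There is a bounded operator $S$ on $\rL^2(\R)$ which maps $\rH^2$ into $\rH^2$ and satisfies $SAf=-(Sf)''$ for $f\in\rH^2$. Moreover, for $2\leq q<\infty$,
\begin{align}
\|Sf\|_2&\lesssim\|f\|_2,&\|f\|_q&\lesssim\|Sf\|_q&&(f\in\rH^1),\label{eq:1d0}\\
\|(Sf)'\|_2&\lesssim\|f'\|_2,&\|f'\|_q&\lesssim\|(Sf)'\|_q&&(f\in\rH^2).\label{eq:1d1}
\end{align}
\end{proposition}

\begin{proof}
For $f\in\rH^1$, let $w_f(s)\coloneqq A^{-1/2}\sin(sA^{1/2})f$ be the wave with data $(0,f)$, and define
\begin{equation*}
(Sf)(s)\coloneqq(\partial_yw_f+\partial_sw_f)(s,0).
\end{equation*}
Since $w_f$ is odd in $s$, the associated functions $r_\pm$ satisfy
\begin{equation*}
r_\pm(0,y)=\pm f(y),\qquad r_\pm(s,0)=\pm(Sf)(\pm s).
\end{equation*}
Thus Lemma~\ref{lem:side} gives \eqref{eq:1d0}, and $S$ extends to $\rL^2$. If $f\in\rH^2$, the lemma also applies to $\partial_sw_f$, which has data $(f,0)$. The associated functions are $\partial_sr_\pm$, and
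\begin{equation*}
\partial_sr_\pm(0,y)=f'(y),\qquad\partial_sr_\pm(s,0)=(Sf)'(\pm s).
\end{equation*}
This gives \eqref{eq:1d1}. Finally, for $f\in\Dom(A^2)$ we have $\partial_s^2w_f=-w_{Af}$, whence $(Sf)''=-SAf$. As $\Dom(A^2)$ is a core for $A$ and $S$ is bounded, this identity extends to $f\in\rH^2$.
\end{proof}

\subsection{Several Space Dimensions}
Let $S_j$ be the operator of Proposition~\ref{prop:1d} for $L_j$, acting in the $j$-th variable of a function on $\R^d$. From now on, $S\coloneqq S_1\cdots S_d$.

\begin{theorem}[Properties of $S$]\label{thm:S}
The operator $S$ is bounded on $\rL^2$ and $\rH^1$ and extends boundedly to $\rH^{-1}$. Furthermore:
\begin{enumerate}[label=(\alph*)]
\item $\|f\|_q\lesssim\|Sf\|_q$ and $\|\nabla f\|_q\lesssim\|\nabla Sf\|_q$ for $f\in\rH^2$ and $2\leq q<\infty$.
\item $\|Sf\|_2\simeq\|f\|_2$ for $f\in\rL^2$, and $\|\nabla Sf\|_2\simeq\|\nabla f\|_2$ for $f\in\rH^1$.
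\item $S\phi(L)=\phi(-\Delta)S$ for every continuous $\phi$ on $[0,\infty)$ that vanishes at infinity.
\item $SL_jf=D_j^2Sf$ in $\rH^{-1}$ for $f\in\rH^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $S_j$ commutes with $S_k$, $D_k$ and $L_k$ for $k\neq j$. Together with Proposition~\ref{prop:1d}, this shows that $S_j$ preserves $\rH^2$ and that $SL_j=D_j^2S$ on $\rH^2$.

Let $f\in\rH^2$ and $S^{(j)}\coloneqq\prod_{k\neq j}S_k$. We apply \eqref{eq:1d0} and \eqref{eq:1d1} in one variable at a time and integrate in the others. This yields $\|f\|_q\lesssim\|Sf\|_q$ and
\begin{equation*}
\|D_jf\|_q\lesssim\|S^{(j)}D_jf\|_q=\|D_jS^{(j)}f\|_q\lesssim\|D_jSf\|_q,
\end{equation*}
which proves (a). In the same way, $\|Sf\|_2\lesssim\|f\|_2$ and $\|D_jSf\|_2\lesssim\|D_jf\|_2$. Now (b) follows from (a) with $q=2$ and density.

Since $SL=-\Delta S$ on $\rH^2$, we have $S(1+L)^{-1}=(1-\Delta)^{-1}S$. So (c) holds for polynomials in $(1+\cdot)^{-1}$, and then in general by the Weierstrass approximation theorem. By (c) and \eqref{eq:dual},
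\begin{equation*}
\|Sf\|_{\rH^{-1}}=\|S(1+L)^{-1/2}f\|_2\lesssim C_a\|f\|_{\rH^{-1}}\qquad(f\in\rL^2).
\end{equation*}
Hence $S$ extends to $\rH^{-1}$, and (d) follows by density.
\end{proof}

\section{Coefficients Depending on Time Only}\label{sec:flat}

In this section we study the equation
\begin{equation}\label{eq:flat}
\Big(D_t^2-\sum_{j=1}^db_j(t)D_j^2\Big)v=G.
\end{equation}
Its frequency and its phase are
\begin{equation*}
\omega(t,\xi)\coloneqq\Big(\sum_{j=1}^db_j(t)\xi_j^2\Big)^{1/2}\simeq|\xi|,\qquad\varphi(t,\xi)\coloneqq\int_0^t\omega(\tau,\xi)\dd\tau.
\end{equation*}
The following estimate is proved in Section~\ref{sec:osc}.

\begin{lemma}[Oscillatory Integral Estimate]\label{lem:osc}
For $\chi\in C_c^\infty(\R^d\setminus\{0\})$, $x\in\R^d$ and $s,t\in\R$,
\begin{equation*}
\Big|\int_{\R^d}\ee^{\ii(x\cdot\xi+\varphi(t,\xi)-\varphi(s,\xi))}\chi(\xi)\dd\xi\Big|\lesssim_\chi(1+|t-s|)^{-\frac{d-1}2}.
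\end{equation*}
The constant depends on the $b_j$ only through the bounds $M^{-1}\leq b_j\leq M$.
\end{lemma}

\begin{lemma}[Half-Waves]\label{lem:half}
Let $(p,q,\alpha)$ be wave-admissible, and let $f\in\rL^2$ have Fourier support in $\{\frac\lambda2\leq|\xi|\leq2\lambda\}$. Then $\|\ee^{\pm\ii\varphi(t,D_x)}f\|_{p,q}\lesssim\lambda^\alpha\|f\|_2$.
\end{lemma}

\begin{proof}
Rescaling $t$ and $x$ by $\lambda$ replaces $b_j$ by $b_j(\cdot/\lambda)$, which obeys the same bounds, and produces the factor $\lambda^{d/2-1/p-d/q}=\lambda^\alpha$. So we may take $\lambda=1$. Choose $\chi\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ on $\{\frac12\leq|\xi|\leq2\}$. By Plancherel's theorem and Lemma~\ref{lem:osc}, Theorem~\ref{thm:KT} applies to $U(t)\coloneqq\ee^{\pm\ii\varphi(t,D_x)}\chi(D_x)$ with $\gamma=\frac{d-1}2$.
\end{proof}

\begin{proposition}[Energy and Dyadic Strichartz Estimates]\label{prop:flat}
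Let $v$ be a weak solution of \eqref{eq:flat} with $G\in\rL^1(\R;\rL^2)$, and put $E_0\coloneqq E(v(0),D_tv(0),G)$. Then
\begin{enumerate}[label=(\alph*)]
\item $\sup_t\big(\|\nabla v(t)\|_2+\|D_tv(t)\|_2\big)\lesssim E_0$,
\item $\sum_\lambda\lambda^{2(1-\alpha)}\|\psi_\lambda(D_x)v\|_{p,q}^2\lesssim E_0^2$ for every wave-admissible $(p,q,\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For almost every $\xi$, the spatial Fourier transform $\hat v(\cdot,\xi)$ lies in $W^{2,1}_\loc(\R)$ and solves $\hat v_{tt}+\omega^2\hat v=-\hat G$. Define $z=(z_+,z_-)$ by
\begin{equation*}
z_\pm\coloneqq\frac{|\xi|}2\,\ee^{\mp\ii\varphi}\Big(\hat v\pm\frac{\hat v_t}{\ii\omega}\Big),\qquad\text{so that}\qquad|\xi|\hat v=\ee^{\ii\varphi}z_++\ee^{-\ii\varphi}z_-
\end{equation*}
and $|z|\simeq|\xi||\hat v|+|\hat v_t|$. Differentiation gives
\begin{equation*}
\partial_tz_\pm=\mp\frac{|\xi|}{2\ii\omega}\,\ee^{\mp\ii\varphi}\Big(\hat G+\frac{\omega_t}\omega\,\hat v_t\Big).
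\end{equation*}
Here $|\omega_t|/\omega\leq\theta(t)\coloneqq\sum_j|b_j'(t)|/b_j(t)$, and $\|\theta\|_1\lesssim1$. Thus $\|\partial_tz(t)\|_2\lesssim\|G(t)\|_2+\theta(t)\|z(t)\|_2$, and Gronwall's inequality yields
\begin{equation}\label{eq:z}
\sup_t\|z(t)\|_2+\int_\R\|\partial_tz(t)\|_2\dd t\lesssim E_0.
\end{equation}
This proves (a). For (b), insert $z(t)=z(0)+\int_0^t\partial_\tau z(\tau)\dd\tau$ into the formula for $|\xi|\hat v$. Minkowski's inequality and Lemma~\ref{lem:half} give
\begin{equation*}
\lambda^{1-\alpha}\|\psi_\lambda(D_x)v\|_{p,q}\lesssim\|\psi_\lambda z(0)\|_2+\int_\R\|\psi_\lambda\partial_\tau z(\tau)\|_2\dd\tau.
\end{equation*}
Take the $\ell^2$-norm in $\lambda$, move it under the integral, and use \eqref{eq:z}.
\end{proof}

\section{Existence and Uniqueness of Weak Solutions}\label{sec:wp}

Let $u$ be a weak solution of \eqref{eq:wave}, with $g,h,F$ as in Theorem~\ref{thm:main}. By Theorem~\ref{thm:S},
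\begin{equation}\label{eq:red}
v\coloneqq Su\ \text{ is a weak solution of \eqref{eq:flat} with }G=SF,\quad\text{and}\quad E_0\simeq E(g,h,F).
\end{equation}
Proposition~\ref{prop:flat}~(a) and Theorem~\ref{thm:S}~(b) therefore give
\begin{equation}\label{eq:energy}
\sup_t\big(\|\nabla u(t)\|_2+\|D_tu(t)\|_2\big)\lesssim E(g,h,F).
\end{equation}
In particular, weak solutions are unique.

For existence, let $\Pi_n\coloneqq\mathbf 1_{[0,n]}(L)$. The $L_j$ act boundedly on the range of $\Pi_n$, which is contained in $\rH^2$. So \eqref{eq:wave} with data $(\Pi_ng,\Pi_nh,\Pi_nF)$ is a linear ordinary differential equation in this range and has a global solution $u_n$. These data converge to $(g,h,F)$ in $\rH^1\times\rL^2\times\rL^1(\R;\rL^2)$. By \eqref{eq:energy} applied to $u_n-u_m$, the $u_n$ converge in $C(J;\rH^1)\cap C^1(J;\rL^2)$ for every compact interval $J$. By the equation, $D_t^2u_n$ converges in $\rL^1(J;\rH^{-1})$. The limit is a weak solution.

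\section{Global Strichartz Estimates}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to show \eqref{eq:main}.

\smallskip
\textbf{Step 1: Reduction to $0<\alpha<1$.} Given $(p,q,\alpha)$, define $q_0\in[2,q]$ by $\frac2p+\frac{d-1}{q_0}=\frac{d-1}2$, and let $(p,q_0,\alpha_0)$ be the resulting strict triple. Then $\alpha-\alpha_0=\frac d{q_0}-\frac dq$, so the Sobolev inequality in \eqref{eq:LP} reduces \eqref{eq:main} to strict triples. The strict triple $(\infty,2,0)$ is covered by \eqref{eq:energy}. For all others,
\begin{equation*}
0<\alpha=\frac{d+1}2\Big(\frac12-\frac1q\Big)=\frac{d+1}{(d-1)p}<1.
\end{equation*}
The upper bound follows from the first expression and $q<\infty$ if $d\leq3$, and from the second expression and $p\geq2$ if $d\geq4$.

\smallskip
\textbf{Step 2: Dyadic Pieces.} Let $v=Su$, and put
\begin{equation*}
u_\lambda\coloneqq\psi(L^{1/2}/\lambda)u,\qquad c_\lambda\coloneqq\lambda^{1-\alpha}\|\psi_\lambda(D_x)v\|_{p,q}.
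\end{equation*}
Then $u_\lambda(t)\in\rH^2$, and $u(t)=\sum_\lambda u_\lambda(t)$ in $\rL^2$ because $L$ is injective. By \eqref{eq:red} and Proposition~\ref{prop:flat}~(b), we have $\sum_\lambda c_\lambda^2\lesssim E(g,h,F)^2$. Theorem~\ref{thm:S}~(c) shows that $Su_\lambda=\psi_\lambda(D_x)v$. Hence Theorem~\ref{thm:S}~(a) and Bernstein's inequality give
\begin{equation*}
\|u_\lambda\|_{p,q}\lesssim\lambda^{\alpha-1}c_\lambda,\qquad\|\nabla u_\lambda\|_{p,q}\lesssim\lambda^\alpha c_\lambda.
\end{equation*}

\smallskip
\textbf{Step 3: Summation.} Using Bernstein's inequalities once more, we obtain
\begin{align*}
\|\psi_\nu(D_x)|D_x|^{1-\alpha}u\|_{p,q}
&\lesssim\sum_\lambda\min\big\{\nu^{1-\alpha}\|u_\lambda\|_{p,q},\ \nu^{-\alpha}\|\nabla u_\lambda\|_{p,q}\big\}\\
&\lesssim\sum_\lambda\min\big\{(\nu/\lambda)^{1-\alpha},(\lambda/\nu)^\alpha\big\}\,c_\lambda.
\end{align*}
Since $0<\alpha<1$, the right-hand side is the convolution of $(c_\lambda)$ with a summable sequence on $2^\Z$. The Littlewood--Paley inequality in \eqref{eq:LP}, Minkowski's inequality (recall that $p\geq2$) and Young's inequality now yield
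\begin{equation*}
\||D_x|^{1-\alpha}u\|_{p,q}^2\lesssim\sum_\nu\|\psi_\nu(D_x)|D_x|^{1-\alpha}u\|_{p,q}^2\lesssim\sum_\lambda c_\lambda^2\lesssim E(g,h,F)^2.\qedhere
\end{equation*}
\end{proof}

\section{Oscillatory Integral Estimate}\label{sec:osc}

We use a standard integration by parts argument for convex phases, which makes the uniformity in the $b_j$ evident.

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
The bound is trivial for $|t-s|\leq1$. After complex conjugation if necessary, we may assume $T\coloneqq t-s\geq1$. Put $n\coloneqq d-1$ and write $\xi=(\xi',\xi_d)$. By a partition of unity and a permutation of the coordinates, we may also assume that $\chi$ is supported in $Q\coloneqq\{|\xi'|<R,\ R^{-1}<|\xi_d|<R\}$ for some $R>1$. It suffices to bound the integral over $\xi'$ by a multiple of $T^{-n/2}$, uniformly in $\xi_d$.

On $Q$, all $\xi$-derivatives of $\omega(\tau,\cdot)$ are bounded uniformly in $\tau$. For $\eta\in\R^n$, the Cauchy--Schwarz inequality gives
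\begin{equation*}
(\nabla_{\xi'}^2\omega)\eta\cdot\eta
=\frac{\omega^2\sum_{j\leq n}b_j\eta_j^2-\big(\sum_{j\leq n}b_j\xi_j\eta_j\big)^2}{\omega^3}
\geq\frac{b_d\xi_d^2}{\omega^3}\sum_{j\leq n}b_j\eta_j^2\geq\kappa|\eta|^2
\end{equation*}
with $\kappa=\kappa(M,R)>0$. Both properties pass to the average $\Phi\coloneqq T^{-1}\int_s^t\omega(\tau,\cdot)\dd\tau$.

Fix $\xi_d$ and substitute $\xi'=T^{-1/2}\zeta$. The integral over $\xi'$ becomes $T^{-n/2}\int_\Omega\ee^{\ii\Psi}\tilde\chi\dd\zeta$, where $\Omega\coloneqq\{|\zeta|<RT^{1/2}\}$ and
\begin{equation*}
\Psi(\zeta)\coloneqq x\cdot(T^{-1/2}\zeta,\xi_d)+T\Phi(T^{-1/2}\zeta,\xi_d),\qquad\tilde\chi(\zeta)\coloneqq\chi(T^{-1/2}\zeta,\xi_d).
\end{equation*}
On $\Omega$ we have $\nabla^2\Psi\geq\kappa$. Moreover, the derivatives of $\Psi$ of order at least two and all derivatives of $\tilde\chi$ are uniformly bounded. The operator $(1+|\nabla\Psi|^2)^{-1}(1-\ii\nabla\Psi\cdot\nabla)$ fixes $\ee^{\ii\Psi}$, and its coefficients and their derivatives are $O((1+|\nabla\Psi|)^{-1})$. Integrating by parts $n+1$ times, we get
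\begin{equation*}
\Big|\int_\Omega\ee^{\ii\Psi}\tilde\chi\dd\zeta\Big|\lesssim_\chi\int_\Omega\frac{\dd\zeta}{(1+|\nabla\Psi|)^{n+1}}\leq\kappa^{-n}\int_{\R^n}\frac{\dd\eta}{(1+|\eta|)^{n+1}}<\infty.
\end{equation*}
In the second step we substituted $\eta=\nabla\Psi(\zeta)$. This map is injective on the convex set $\Omega$ and has Jacobian at least $\kappa^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BIZ} C. N. Beli, L. I. Ignat and E. Zuazua, Dispersion for 1-D Schr\"odinger and wave equations with BV coefficients, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{33} (2016), 1473--1495.

\bibitem{BP} N. Burq and F. Planchon, Smoothing and dispersive estimates for 1D Schr\"odinger equations with BV coefficients and applications, J. Funct. Anal. \textbf{236} (2006), 265--298.

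\bibitem{CZ} S. Cox and E. Zuazua, The rate at which energy decays in a string damped at one end, Indiana Univ. Math. J. \textbf{44} (1995), 545--573.

\bibitem{DF} P. D'Ancona and L. Fanelli, $L^p$-boundedness of the wave operator for the one dimensional Schr\"odinger operator, Comm. Math. Phys. \textbf{268} (2006), 415--438.

\bibitem{FZ} F. Fanelli and E. Zuazua, Weak observability estimates for 1-D wave equations with rough coefficients, arXiv:1305.0530.

\bibitem{FM} D. Frey and Y. Mesfun, Global Strichartz estimates for wave equations with time-dependent structured Lipschitz coefficients, arXiv:2606.25805.

\bibitem{FP} D. Frey and P. Portal, $L^p$ estimates for wave equations with specific $C^{0,1}$ coefficients, Ann. Inst. Fourier (2026), DOI 10.5802/aif.3763.

\bibitem{FS} D. Frey and R. Schippa, Strichartz estimates for equations with structured Lipschitz coefficients, J. Evol. Equ. \textbf{23} (2023), Paper No. 45.

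\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{Marchenko} V. A. Marchenko, \emph{Sturm--Liouville operators and applications}, Birkh\"auser, 1986.

\bibitem{MR} T. Matsuyama and M. Ruzhansky, Asymptotic integration and dispersion for hyperbolic equations, arXiv:0709.1678.

\bibitem{SmithTataru} H. F. Smith and D. Tataru, Sharp counterexamples for Strichartz estimates for low regularity metrics, Math. Res. Lett. \textbf{9} (2002), 199--204.

\bibitem{Strichartz} R. S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{Tataru} D. Tataru, Strichartz estimates for second order hyperbolic operators with nonsmooth coefficients. II, Amer. J. Math. \textbf{123} (2001), 385--423.

\bibitem{Yajima} K. Yajima, The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators, J. Math. Soc. Japan \textbf{47} (1995), 551--581.

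\end{thebibliography}
\end{document}
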